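\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\mr}{\mathring}
\newcommand{\del}{\partial}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hbs}{\tau^{(2)}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\core}{core}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title[Veering triangulations and normal surfaces]{Veering triangulations and the Thurston norm:\\ a proof by normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landry proved that a veering triangulation carries, up to isotopy, exactly the taut surfaces lying over one face of the Thurston norm ball of a closed 3-manifold. We give a short proof. We put the surface in least weight normal position and deduce from a single Euler characteristic count that it misses the edges of the triangulation.
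\end{abstract}
\maketitle

\section{Introduction}

The Thurston norm of a homology class in a closed 3-manifold is realized by its \emph{taut} surfaces, and one class may have several taut representatives that are not isotopic. A theorem that finds a well-placed surface in each class therefore need not tell us anything about a given taut surface. Landry \cite{Lan22} showed that veering triangulations see every taut surface over a face of the norm ball. The purpose of this paper is to give a short and elementary proof of his theorem.

Here is the setting; full definitions are in Section~\ref{sec:background}. Let $\tau$ be a veering triangulation of a compact oriented 3-manifold $\mr M$, and let $M$ be a closed Dehn filling of $\mr M$. The 2-skeleton $\hbs$ is a cooriented branched surface in $\mr M$. A surface in $M$ is \emph{carried} by $\hbs$ if it is carried in the usual sense in $\mr M$ and meets the filling tori in disks and $\pi_1$-injective annuli. The triangulation has an \emph{Euler class} $e_\tau\in H_1(M)$, and we write $\cone(\sigma_\tau)$ for the set of classes in $H_2(M)$ on which $\langle -e_\tau,\cdot\rangle$ equals the Thurston norm $x$. Closed curves positively transverse to $\hbs$ generate a convex cone $\C_\tau\subset H_1(M)$. The classes pairing nonnegatively with $\C_\tau$ form the dual cone $\C_\tau^\vee\subset H_2(M)$.

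\begin{thm}[Landry]\label{thma}
Suppose that every filling slope has at least $3$ prongs. Then $M$ is irreducible and atoroidal, and $\cone(\sigma_\tau)$ is the cone over a possibly empty face $\sigma_\tau$ of the norm ball. This cone equals $\C_\tau^\vee$. The codimension of $\sigma_\tau$ in the unit sphere of the norm is the dimension of the largest linear subspace of $\C_\tau$.
\end{thm}

\begin{thm}[Landry's main theorem]\label{thmb}
Under the same hypothesis, a closed oriented surface $S\subset M$ is isotopic to a surface carried by $\hbs$ if and only if $S$ is taut and $[S]\in\cone(\sigma_\tau)$.
\end{thm}

We prove both theorems, and we assume no result of \cite{Lan22}.

\subsection{Related work}

Veering triangulations are due to Agol \cite{Ago11}. They are a special kind of Lackenby's taut ideal triangulations, whose carried surfaces minimize the norm \cite{Lac00a}. Theorem~\ref{thma} is a combinatorial counterpart of Mosher's work on pseudo-Anosov flows and the norm \cite{Mos92}. Landry, Minsky and Taylor built on Landry's argument to treat manifolds with boundary and to characterize the surfaces almost transverse to a pseudo-Anosov flow \cite{LMT24,LMT}. We consider only the closed case.

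The proof in \cite{Lan22} first \emph{flattens} the surface into a neighborhood of $\hbs$, which creates negatively oriented pieces and inessential curves on $\del\mr M$. An index count against the stable and unstable branched surfaces restricts these curves. The negative pieces are then removed using six kinds of moves. This requires three successively stronger ``bigon properties,'' a classification of the components of the negative region, and a study of hinge tetrahedra and of stable and unstable loops. We know of no earlier proof that avoids this route.

\subsection{Methods and outline}

We keep the curves on $\del\mr M$ essential and allow the surface to cross the edges of $\tau$ instead. We minimize the number of crossings once, at the start. The new idea is to use the coorientation of the surface to slide every crossing to one end of its edge. This is not an isotopy, and we use it only for counting. It yields an exact formula for the Euler characteristic (Lemma~\ref{lem:count}). When $\chi(S)=\langle e_\tau,[S]\rangle$, the formula forbids two local configurations, and a walk around one edge then shows that there are no crossings at all. The stable and unstable branched surfaces, essential laminations, and the distinction between hinge and non-hinge tetrahedra play no role.

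Several ingredients come from elsewhere. From \cite{Lan22} we take the notion of a signed plate and the idea of bounding the Euler characteristic by counting rungs. The isotopy in Lemma~\ref{lem:pole} is a version of the annulus move of that paper. Ladders were found by Futer and Gu\'eritaud \cite{FG13}. Counting with normal disks in truncated tetrahedra goes back to Casson and Lackenby \cite{Lac00b}. Normal surfaces were applied to veering triangulations in \cite{HRST11}, and cooriented normal disks were applied to the Thurston norm in \cite{CT09}. Our proof of the containment $\C_\tau^\vee\subset\cone(\sigma_\tau)$ is the known one \cite{Lan18,Lan22,LMT24}, included for completeness.

Section~\ref{sec:background} gives background and computes the Euler characteristic of a carried surface. Section~\ref{sec:minimal} puts surfaces in least weight position. Section~\ref{sec:count} contains the count, and Section~\ref{sec:finish} completes the proofs.

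\section{Background}\label{sec:background}

\subsection{Veering triangulations and ladders}

Let $\tau$ be a decomposition of a compact, connected, oriented 3-manifold $\mr M$ into truncated tetrahedra. Each tetrahedron has four hexagonal \textbf{faces} and four triangular \textbf{tips}, and the tips tile $\del\mr M$. We reserve the word \textbf{edge} for the six segments along which two faces of a tetrahedron meet. The sides of the tips are \textbf{branches}, and their corners are \textbf{vertices}. Thus the boundary of a face consists alternately of three edges and three branches. If the tips of a tetrahedron are $a,b,c,d$, we write $ab$ for an edge and $abc$ for a face. Statements about a single tetrahedron or face refer to it before any gluing.

The triangulation is \textbf{taut} if its faces are cooriented so that the following hold. Each tetrahedron has two \textbf{top} faces, cooriented outward and meeting along its \textbf{top edge}. It has two \textbf{bottom} faces, cooriented inward and meeting along its \textbf{bottom edge}. If these two edges are given dihedral angle $\pi$ and the other four are given angle $0$, then the angles around each edge of $\tau$ sum to $2\pi$. It follows that $\hbs$ is a cooriented branched surface, and that each edge is the bottom edge of exactly one tetrahedron.

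The two tips at the ends of a top edge are \textbf{upward}, and the two at the ends of a bottom edge are \textbf{downward}. Each tip has one vertex of angle $\pi$, its \textbf{wide vertex}, and the opposite branch is its \textbf{base}. The base of an upward tip lies in a bottom face and its other two branches lie in top faces. For a downward tip it is the other way around.

A taut triangulation is \textbf{veering} if each component of $\del\mr M$ is a union of annuli, called \textbf{ladders}, with the following properties. The ladders are tiled alternately by upward tips and by downward tips. Each branch either lies in the boundary of a ladder or joins the two boundary circles of a ladder. The boundary circles are the \textbf{ladderpoles}, and a branch in one of them is a \textbf{pole branch}. The other branches are \textbf{rungs}, and a rung is \textbf{upward} or \textbf{downward} according to the tips of its ladder. This is the definition used in \cite{Lan22}. Note that every pole branch lies between an upward tip and a downward tip.

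\begin{lemma}\label{lem:ladders}
Each tip has two rungs and one pole branch, and its base is a rung. Each face contains exactly one upward rung.
\end{lemma}

\begin{proof}
The boundary of a tip crosses its ladder an even number of times and cannot consist of pole branches alone. So each tip has two rungs, and a ladder has as many rungs as tips. An upward rung is the base of the tip into which it is cooriented. By counting, the base of every upward tip is a rung. The downward case is symmetric.

Every face is a bottom face of some tetrahedron, so it contains the base of an upward tip. If there are $n$ tetrahedra, there are $2n$ faces and $2n$ upward rungs. Hence each face contains exactly one.
\end{proof}

We orient the core curve of each ladder so that it crosses the rungs positively. On each boundary torus these curves are parallel as oriented curves \cite[\S2]{FG13}.

We also need to know that \emph{$\mr M$ is irreducible and has incompressible boundary}. This holds because $\tau$ admits a positive angle structure \cite[Theorem 1.5]{HRST11}, \cite[Corollary 4.6]{Lac00b}.

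\subsection{The Euler class and the Thurston norm}

Let $M=\mr M\cup U$ be closed, where $U$ is a disjoint union of solid tori $U_i$. Let $\kappa_i$ be the union of the oriented cores of the upward ladders in $\del U_i$. The number of \textbf{prongs} $p_i$ is the geometric intersection number of $\kappa_i$ with the meridian of $U_i$. This is half the intersection number of the meridian with the union of the ladderpoles. \emph{From now on we assume that $p_i\ge3$ for all $i$.} Orient $\core(U_i)$ so that $[\kappa_i]=p_i[\core(U_i)]$ in $H_1(U_i)$. The \textbf{Euler class} is
\[
e_\tau=\frac12\sum_i(2-p_i)[\core(U_i)]\in H_1(M).
\]
Homology has real coefficients, and $\langle\cdot,\cdot\rangle$ is the intersection pairing. Surfaces are embedded and oriented, hence cooriented, but need not be connected. For a closed surface $S\subset M$ put $\mr S=S\cap\mr M$ and $n_i=\langle\core(U_i),[S]\rangle$, so that
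\[
\langle\kappa_i,[S]\rangle=p_in_i,\qquad -2\langle e_\tau,[S]\rangle=\sum_i(p_i-2)n_i .
\]

For an integral class $\alpha\in H_2(M)$, let $x(\alpha)$ be the least value of $-\chi(S)$ over surfaces representing $\alpha$, where sphere components are not counted. If $M$ is irreducible and atoroidal, then $x$ extends to a norm whose unit ball is a rational polyhedron \cite{Thu86}. In that case $S$ is \textbf{taut} if $-\chi(S)=x([S])$ and no component of $S$ is nullhomologous. Every integral class has a taut representative, and taut surfaces are incompressible and have no sphere components.

\subsection{Carried surfaces}

A closed surface $S\subset M$ is \textbf{carried} by $\hbs$ if $\mr S$ is carried by the branched surface $\hbs$, respecting coorientations, and each component of $S\cap U$ is a disk or a $\pi_1$-injective annulus.

\begin{lemma}\label{lem:carried}
If $S$ is connected and carried by $\hbs$, then $\chi(S)=\langle e_\tau,[S]\rangle<0$.
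\end{lemma}

\begin{proof}
The surface $\mr S$ is made of $P>0$ copies of faces, so $-2\chi(\mr S)=P$. Each copy contains one upward rung, so $P=\sum p_in_i$.

A component of $\del\mr S$ either runs along a ladderpole or traverses a rung. In the second case it has positive intersection number with the core of a ladder. In both cases it is essential in $\del\mr M$. Hence each disk of $S\cap U_i$ is a meridian disk contributing $+1$ to $n_i$, while the annuli contribute $0$. So there are $n_i\ge0$ disks in $U_i$, and $-2\chi(S)=\sum(p_i-2)n_i$. This is positive because some $n_i$ is positive.
\end{proof}

\section{Least weight surfaces}\label{sec:minimal}

\subsection{Normal position}

Call a closed surface in $M$ \textbf{essential} if each component is either an incompressible surface of positive genus or a sphere that bounds no ball. No component of such a surface lies in $U$. An essential surface $S$ is \textbf{admissible} if it is in general position with respect to $\del\mr M$ and $\tau$, and each component of $\mr S$ is $\pi_1$-injective in $\mr M$ and is not a disk. In that case every curve of $\del\mr S$ is essential in $\del\mr M$. We place no other condition on $S\cap U$.

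\begin{lemma}\label{lem:admissible}
If $M$ is reducible, it contains an admissible sphere. If $M$ is irreducible, every essential surface is isotopic to an admissible one.
\end{lemma}

\begin{proof}
Choose $S$ to meet $U$ in meridian disks, as few as possible. In the first case we choose among all essential spheres, and in the second among surfaces in the given isotopy class. Suppose $\mr S$ has a compressing disk in $\mr M$. In the first case, surgery along it gives an essential sphere with fewer meridian disks. In the second, its boundary bounds a disk in $S$ that meets $U$, and exchanging the two disks is an isotopy that removes meridian disks. So $\mr S$ is incompressible, hence $\pi_1$-injective. It has no disk components because $\del\mr M$ is incompressible.
\end{proof}

An \textbf{edge point} of $S$ is a point where it crosses an edge, and the \textbf{weight} of $S$ is the number of edge points. The \textbf{complexity} of $S$ is the pair consisting of its weight and the number of components of its intersections with the faces, ordered lexicographically. An admissible surface is \textbf{minimal} if it has least complexity among the admissible surfaces isotopic to it.

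\begin{lemma}[normal position]\label{lem:normal}
Let $S$ be minimal. Then $S$ meets each face in arcs joining nonadjacent sides of that hexagon, and meets each tetrahedron $t$ in disks. Each such disk meets each edge of $t$ in at most one point and each tip of $t$ in at most one arc. It never meets both an edge and a tip at an end of that edge.
\end{lemma}

\begin{proof}
A boundary-parallel annulus of $\mr S$ could be pushed into $U$, along with everything it cuts off, and this would lower the complexity. So there is none. In an irreducible manifold bounded by tori, a connected incompressible surface is boundary incompressible unless it is a boundary-parallel annulus \cite[Chapter 1]{Hat}. Hence $\mr S$ is boundary incompressible. The usual normalizing moves (see for instance the proof of \cite[Theorem 2.8]{FG09}) are proper isotopies of $\mr S$, so they preserve admissibility. Each lowers our complexity, as does the usual disk exchange that removes a piece of $S\cap t$ other than a disk. This proves the first assertion.

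Suppose one of the other assertions fails for a disk $D$. Then there is an arc $\gamma\subset\del t$ with both ends on $D$ which (1) lies in an edge, (2) runs along an edge and continues into an adjacent tip, or (3) lies in a tip and joins two different arcs of $D$ there. Every disk of $S\cap t$ separates $t$. So after passing to an innermost such arc, and possibly to another disk, we may assume that the interior of $\gamma$ misses $S$. Then $\gamma$ and an arc $\beta\subset D$ bound a disk $E\subset t$ whose interior misses $S$.

In cases (1) and (2), pushing $\mr S$ across $E$ lowers the weight. In case (3), boundary incompressibility says that $\beta$ cuts off a disk $E'$ from $\mr S$, and $E'$ contains an arc of $\del D$ lying in a face. Replacing $E'$ by $E$ is a proper isotopy, because $\mr M$ is irreducible with incompressible boundary, and it lowers the complexity.
\end{proof}

\subsection{Ladderpoles}

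A \textbf{corner arc} is an arc of $S$ in a face that joins two edges. It \textbf{cuts off} the branch of that face lying between the two edges. The next lemma is our only use of minimality beyond Lemma~\ref{lem:normal}.

\begin{lemma}[ladderpole lemma]\label{lem:pole}
If $S$ is minimal, then every ladderpole contains a branch that is not cut off by any corner arc.
\end{lemma}

\begin{proof}
Suppose every branch of a ladderpole $\lambda$ is cut off. For each of them take the corner arc closest to it. By Lemma~\ref{lem:normal}, $S$ does not enter the quadrilateral between this arc and the branch. In particular, for each vertex $w$ of $\lambda$, the two adjacent arcs both end at the edge point nearest to $w$ on the edge at $w$. So the arcs form a closed curve $\gamma\subset\mr S$, and the quadrilaterals form an annulus $A$ from $\gamma$ to $\lambda$ that meets $S$ only in $\gamma$. The annulus could fail to be embedded only by arriving at one edge point from both ends of an edge. This is impossible, since $A$ stays on one side of the two-sided surface $S$.

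Push a neighborhood of $\gamma$ in $S$ across $A$ and slightly into $U$. The effect on $\mr S$ is to cut it along $\gamma$ and attach two parallel copies of $A$, and these copies miss the edges. The curve $\gamma$ is homotopic to $\lambda$, so it is homotopically nontrivial in $\mr M$. The new surface is therefore admissible. It has lost the edge points on $\gamma$, which contradicts minimality.
\end{proof}

\section{Counting plates}\label{sec:count}

Throughout this section $S$ is minimal. A \textbf{disk} of $S$ means a component of its intersection with a tetrahedron.

\subsection{Labels, anchors and plates}

Let $D$ be a disk of $S$ in a tetrahedron $t$. \textbf{Label} a tip of $t$ with $0$ if $D$ meets it. Label each other tip $+$ or $-$ according to the side of $D$ on which it lies. The labels depend on $D$.

The arcs of $\del D$ in faces are the \textbf{sides} of $D$. They alternate with the \textbf{nodes} of $D$, by which we mean its edge points and its arcs in tips. By Lemma~\ref{lem:normal}, $D$ has at least two nodes. It has one in each $0$ tip, one on each edge joining a $+$ tip to a $-$ tip, and no others.

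The \textbf{anchor} of a node in a tip is that tip. The anchor of an edge point is the $-$ tip of its edge. A side is \textbf{short} if its two nodes have the same anchor. Equivalently, it is a corner arc whose negative side faces the branch it cuts off. Every other side is \textbf{long}, and is \textbf{anchored} to the edge joining the anchors of its nodes. These properties of a side depend only on the cooriented arc, so the two disks that share it agree about them.

There are three possibilities for $D$.
\begin{itemize}
\item It has three $+$ tips. Then the fourth tip is $-$, and $D$ is a triangle with three short sides. We call $D$ a \textbf{short triangle}.
\item It has two $+$ tips. Then the other two tips are the anchors. There are exactly two long sides, both anchored to the edge joining those tips.
\item It has at most one $+$ tip. Then different nodes have different anchors, so $D$ has two, three or four sides, all long.
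\end{itemize}
If $D$ is not a short triangle, let $k(D)\in\{2,3,4\}$ be its number of long sides. Sliding the nodes to their anchors turns the oriented curve $\del D$ into a cycle of $k(D)$ edges of $t$. This cycle bounds $k(D)-2$ faces of $t$; when $k(D)=4$ we choose either of the two pairs of faces that it bounds. These faces, oriented so that the cycle is their boundary, are the \textbf{plates} of $D$. A plate is \textbf{positive} if this orientation agrees with that of $\hbs$, and \textbf{negative} otherwise. We count plates once for each disk to which they belong.

If $D$ has exactly one $+$ tip $c$, then the other three tips are the anchors, and the plate of $D$ is the face opposite $c$. Like $D$, this plate is cooriented toward $c$, that is, into $t$. The face opposite a downward tip is a top face. Therefore
\begin{equation}\label{eq:negative}
\text{\emph{a disk whose only $+$ tip is downward has a negative plate.}}
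\end{equation}

\subsection{The Euler characteristic}

By Lemma~\ref{lem:ladders}, each plate contains one upward rung. It lies in an anchor of the corresponding disk, so in a tip labeled $0$ or $-$. Define
\begin{align*}
P_0&=\text{the number of plates whose upward rung lies in a $0$ tip},\\
R&=\text{the number of short sides that cut off downward rungs},\\
T&=\text{the number of short triangles whose $-$ tip is downward}.
\end{align*}
In $R$, a side shared by two disks is counted once.

\begin{lemma}[the count]\label{lem:count}
We have $-2\chi(\mr S)=P_0+2(R-T)$.
\end{lemma}

\begin{proof}
Let $Z\subset\mr S$ be the 2-complex formed by the edge points, short sides and short triangles. Let $P$ be the total number of plates. The cells of $\mr S$ outside $Z\cup\del\mr S$ are the long sides and the remaining disks. Each long side is shared by two disks and $\chi(\del\mr S)=0$, so
\begin{equation}\label{eq:first}
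\chi(\mr S)=\chi(Z)+\sum_{D\not\subset Z}\Big(1-\frac{k(D)}2\Big)=\chi(Z)-\frac P2 .
\end{equation}

There is a cellular map $Z\to\del\mr M$. It sends an edge point to the end of its edge that lies in its anchor, a short side to the branch it cuts off, and a short triangle to its $-$ tip. Let $Z'$ be the preimage of the union of the closed upward ladders. Every vertex and pole branch lies in that union, so
\begin{equation}\label{eq:second}
\chi(Z)=\chi(Z')-R+T.
\end{equation}

We compute $\chi(Z')$ by following the ladders. Consider all pairs $(D,a)$ in which $a$ is an upward tip anchoring at least one edge point of the disk $D$. These edge points span a simplex $\zeta(D,a)$ of $Z'$, which maps onto a vertex of $a$, a branch of $a$, or all of $a$. Suppose that its image meets a rung $r$ of $a$. Then $D$ continues through the face containing $r$ into a disk $D'$. If $a'$ is the tip across $r$, the simplices $\zeta(D,a)$ and $\zeta(D',a')$ are glued along their common vertex or side over $r$. The upward tips at any vertex form a single row, in which consecutive tips share a rung. Hence $Z'$ is obtained from the disjoint union of the simplices by exactly these gluings, and
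\[
\chi(Z')=\#\{\text{simplices}\}-\#\{\text{gluings}\}.
\]
Each tip has two rungs, and each gluing involves one rung from each of two pairs. So $2\chi(Z')$ is the number of triples $(D,a,r)$ in which $r$ is a rung of $a$ that the image of $\zeta(D,a)$ misses. The image misses $r$ exactly when the only $+$ tip of $D$ is the one opposite the face containing $r$. This says that the face is a plate of $D$ whose upward rung $r$ lies in a $-$ tip. Thus $2\chi(Z')=P-P_0$. Substituting this into \eqref{eq:second} and \eqref{eq:first} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:RT}
We have $R\ge T$, with equality only if $R=0$.
\end{lemma}

\begin{proof}
Each triangle counted by $T$ has two sides counted by $R$, and each such side borders at most two such triangles. Hence $R\ge T$. If $R=T>0$, then each of these sides borders two of these triangles. Passing from triangle to triangle, we travel all the way around a downward ladder. The third sides of the triangles cut off every branch of both its ladderpoles, contradicting Lemma~\ref{lem:pole}.
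\end{proof}

\subsection{Comparison with the Euler class}

\begin{lemma}\label{lem:equality}
We have $\chi(S)\le\langle e_\tau,[S]\rangle$. If equality holds, then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each component of $S\cap U$ is a meridian disk or a $\pi_1$-injective annulus;
\item every plate whose upward rung lies in a $0$ tip is positive;
\item no corner arc cuts off a downward rung.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_i$ be the number of curves of $\del\mr S$ that are meridians of $U_i$. Then $n_i\le m_i$. Each component of $S\cap U$ has nonempty boundary, consisting of essential curves. So $\chi(S\cap U)\le\sum m_i$, and equality implies (i).

A component $\gamma$ of $\del\mr S$ is a concatenation of nodes lying in $0$ tips, and the sides that end on $\gamma$ are long. Slide the end of each such side along its branch to the edge to which the side is anchored. Then homotope each node, within its tip, to the path formed by the branches that the plates of its disk have in that tip. This path is constant if the disk has no plates. In this way $\gamma$ is homotoped to a closed path of branches, and each branch is traversed as part of the oriented boundary of its plate. Over all $\gamma$, the upward rungs in these paths correspond to the plates counted by $P_0$.

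The curves $\kappa_i$ cross each upward rung of $\del U_i$ once, positively, and they cross no other branch. This has two consequences. First, the path of a meridian of $U_i$ contains at least $p_i$ upward rungs, so $P_0\ge\sum p_im_i$. Second, if the plates counted by $P_0$ are counted with their signs, the total is $\sum\langle\kappa_i,[S]\rangle=\sum p_in_i$.

Lemmas~\ref{lem:count} and~\ref{lem:RT} now give
\begin{equation}\label{eq:chain}
-2\chi(S)\ \ge\ P_0+2(R-T)-2\sum m_i\ \ge\ \sum(p_i-2)m_i\ \ge\ \sum(p_i-2)n_i\ =\ -2\langle e_\tau,[S]\rangle .
\end{equation}
Suppose that equality holds throughout. The first equality gives (i). The second gives $R=T$ and $P_0=\sum p_im_i$. Since $p_i\ge3$, the third gives $m_i=n_i$. So $P_0$ agrees with the signed count, which is (ii). By Lemma~\ref{lem:RT} we also have $R=0$.

Finally, reverse the coorientation of $S$. This does not affect minimality or the equation $-2\chi(S)=\sum(p_i-2)m_i$. The first two inequalities of \eqref{eq:chain} are therefore again equalities, and $R=0$ for the reversed surface too. Every corner arc is short for one of the two coorientations, so (iii) follows.
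\end{proof}

\section{Finishing the proof of Theorems \ref{thma} and \ref{thmb}}\label{sec:finish}

\subsection{The weight is zero}

\begin{lemma}\label{lem:zero}
If $S$ is minimal and $\chi(S)=\langle e_\tau,[S]\rangle$, then $S$ has no edge points.
\end{lemma}

\begin{proof}
We use (ii) and (iii) of Lemma~\ref{lem:equality}. Call a disk \textbf{bad} if it has exactly one $+$ tip and that tip is downward.

\smallskip
\textbf{Step 1: there are no bad disks.}
Let $D\subset t$ be bad, with $+$ tip $c$, and let $d$ be the other downward tip. Name the upward tips $a$ and $b$ so that the upward rung of the plate $abd$ lies in $a$. The plate is negative by \eqref{eq:negative}, so $a$ is labeled $-$ by (ii). If $b$ were also labeled $-$, a side of $D$ in the face $abc$ would cut off the base of $c$, contrary to (iii). So $b$ is labeled $0$. Thus every bad disk has exactly one upward tip labeled $0$. Call the edge $bc$ joining this tip to the $+$ tip the \textbf{pivot} of $D$. Its dihedral angle in $t$ is $0$.

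The disk $D$ has a side in the top face $abc$, running from the edge $ac$ to the tip $b$. Across this side is a disk $D'$ in the tetrahedron $t'$ above $abc$. Let $a',b',c'$ be the tips of $t'$ adjacent to $a,b,c$, and let $y$ be the fourth. Since $D'$ has the same side, it labels $a',b',c'$ with $-,0,+$ respectively.

The tip $c'$ is downward, because it meets $c$ along the base of $c$, which is a rung. The two rungs of $a$ are its base and its branch in $abd$, so $a$ meets $a'$ along a pole branch. Hence $a'$ is downward, and its branch in the face $a'c'y$ is a downward rung. If $D'$ labeled $y$ with $+$, it would have a corner arc cutting off this rung, contrary to (iii). So $D'$ is bad. Its upward tips are $b'$ and $y$, so its pivot is $b'c'$, which is the same edge as $bc$.

We have shown that by crossing the top face containing the pivot we reach another bad disk with the same pivot. Repeating this, we circle the pivot forever in one direction and meet only dihedral angles equal to $0$. But the angles around the pivot sum to $2\pi$, a contradiction.

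\smallskip
\textbf{Step 2: an edge point forces a whole ladderpole to be cut off.}
Let $W$ be the set of vertices that are images of edge points under the map $Z\to\del\mr M$ from the proof of Lemma~\ref{lem:count}. Let $w\in W$ be the image of an edge point $z$. Let $D$ be the disk containing $z$ in the tetrahedron whose bottom edge contains $z$. Write this edge as $cd$, with $c$ labeled $+$ and $d$ labeled $-$. Then $w$ is the wide vertex of the downward tip $d$.

By Step 1, $D$ has a second $+$ tip. It therefore has a short side cutting off a branch of $d$, and by (iii) this is the pole branch of $d$. That branch has $w$ as one end, and both its ends lie in $W$.

Different vertices $w$ give different branches, since a pole branch lies in only one downward tip. So if a ladderpole meets $W$, these branches form a nonempty subgraph of it with as many branches as vertices. Such a subgraph of a circle is the whole circle. This contradicts Lemma~\ref{lem:pole}, so $W$ is empty.
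\end{proof}

\begin{theorem}\label{thm:admissible}
Every admissible surface $S$ satisfies $\chi(S)\le\langle e_\tau,[S]\rangle$. If equality holds, then $S$ is isotopic to a surface carried by $\hbs$.
\end{theorem}

\begin{proof}
We may assume that $S$ is minimal, and then the inequality is Lemma~\ref{lem:equality}. Suppose that equality holds. By Lemma~\ref{lem:zero}, every node lies in a $0$ tip, so all plates are positive by Lemma~\ref{lem:equality}(ii). Also, every side is parallel in its face to the edge to which it is anchored. Each disk $D\subset t$ is thus parallel to a single edge, to a face, or to two adjacent faces, according to whether it has zero, one or two plates. Two positive plates of one disk are both top faces or both bottom faces. These two pairs have the same oriented boundary, so we may always choose the bottom pair.

These parallelisms can be realized simultaneously. Mark a center in each face, outside the strips between the edges and the sides parallel to them. Let $\Omega_D\subset\del t$ be the disk bounded by $\del D$ that contains the centers of the plates of $D$ and no other centers. Any two of the $\Omega_D$ in $\del t$ contain at most three centers between them, so they are nested or disjoint. We can therefore push each $D$ across the ball between it and $\Omega_D$, innermost first.

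After this proper isotopy, $\mr S$ consists of positively cooriented copies of faces, joined by bands running along the edges. (No band closes up around an edge, since $\del\mr S$ is essential.) Two copies joined by a band induce opposite orientations on its edge, so they lie on opposite sides of the branch locus there. Straightening the bands in neighborhoods of the edges now makes $\mr S$ carried by $\hbs$. Extend the isotopy over $U$. By Lemma~\ref{lem:equality}(i), the resulting closed surface is carried.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorems \ref{thma} and \ref{thmb}]
Applying Theorem~\ref{thm:admissible} with both orientations shows that every admissible surface satisfies $\chi(S)\le-|\langle e_\tau,[S]\rangle|\le0$. By Lemma~\ref{lem:admissible}, $M$ is irreducible, and so Theorem~\ref{thm:admissible} applies to every essential surface. An incompressible torus would give equality and would be carried up to isotopy, contrary to Lemma~\ref{lem:carried}. So $M$ is atoroidal.

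Applying the inequality to taut surfaces gives
\begin{equation}\label{eq:dual}
x(\alpha)\ge\langle-e_\tau,\alpha\rangle
\end{equation}
for integral classes $\alpha$, and hence for all classes. So the set $\cone(\sigma_\tau)$ on which equality holds is the cone over a face of the norm ball, or is $\{0\}$.

\smallskip
We now prove Theorem~\ref{thmb}. If $S$ is taut and $[S]\in\cone(\sigma_\tau)$, then $S$ is essential and $\chi(S)=-x([S])=\langle e_\tau,[S]\rangle$. By Lemma~\ref{lem:admissible} and Theorem~\ref{thm:admissible}, it is carried up to isotopy. Conversely, suppose that $S$ is carried. By Lemma~\ref{lem:carried}, no component of $S$ is a sphere or is nullhomologous, and
\[
x([S])\le-\chi(S)=\langle-e_\tau,[S]\rangle\le x([S]),
\]
where the last step is \eqref{eq:dual}. So $S$ is taut and $[S]\in\cone(\sigma_\tau)$.

\smallskip
It remains to identify the two cones in Theorem~\ref{thma}. Let $\Gamma$ be the graph dual to $\tau$, directed by the coorientations of the faces. Its directed cycles generate $\C_\tau$. Both $\cone(\sigma_\tau)$ and $\C_\tau^\vee$ are rational polyhedral cones, so it suffices to compare their integral classes. An integral class in $\cone(\sigma_\tau)$ has a carried representative by Theorem~\ref{thmb}, so it lies in $\C_\tau^\vee$.

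Conversely, let $\alpha\in\C_\tau^\vee$ be integral. Represent the restriction to $\mr M$ of its Poincar\'e dual by an integral cocycle $u$ on the spine dual to $\tau$. This is a function on the faces of $\tau$ that satisfies the branch equations of $\hbs$, and its sum along any directed cycle of $\Gamma$ is nonnegative. For each tetrahedron $t$ there is therefore a least sum $h(t)$ of $u$ along a directed path ending at $t$, where we allow the trivial path. If a face $f$ leads from $t$ to $t'$, then $u(f)+h(t)-h(t')\ge0$. So $u$ is cohomologous to a nonnegative integral cocycle, and this cocycle is the system of weights of a surface $\mr S$ carried by $\hbs$ in $\mr M$.

As in Lemma~\ref{lem:carried}, the curves of $\del\mr S$ are essential. On each $\del U_i$ their sum is homologous to a multiple of the meridian, because the class of $u$ extends over $U_i$. If they are meridians, cap them off with disks. Otherwise their sum is zero, and we cap them off with disjoint annuli by repeatedly joining adjacent curves of opposite orientation. The result is a carried surface. It represents $\alpha$ because $H^1(M)\to H^1(\mr M)$ is injective. By Theorem~\ref{thmb}, $\alpha\in\cone(\sigma_\tau)$.

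Finally, the linear span of $\C_\tau^\vee$ is the annihilator of the largest linear subspace of $\C_\tau$. This gives the statement about codimension, with the convention that the empty face has dimension $-1$.
\end{proof}

\end{document}
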